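\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fac}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{ttt}[theo]{}
\newtheorem{nota}[theo]{Notation}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bP}{\mathbf P}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
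\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}

\title{The rationality problem for cubic surfaces with a prescribed Galois action on the 27 lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide, for every Galois action on the 27 lines, whether the moduli space of cubic surfaces with this action is stably rational and whether it is retract rational. When a pair of Steiner trihedra is invariant, both properties hold exactly when the order of the Galois group is not divisible by nine. We give applications to weak approximation.
\end{abstract}

\section{Introduction}

\begin{ttt}
Let $k$ be a field of characteristic zero and $W=W(E_6)$. Fix a continuous homomorphism $\rho\colon\Gal(\overline k/k)\to W$ with image $G$. Twisting the moduli scheme $\M$ of marked smooth cubic surfaces by $\rho$ gives a fourfold $\M_\rho$. Its rational points are the cubic surfaces over $k$, together with a marking on which the Galois group acts through $\rho$.
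\end{ttt}

\begin{ttt}
Elsenhans and Jahnel \cite{EJ1} made Galois descent explicit for surfaces in Cayley--Salmon form. By a search through the parameters of their construction, they found examples over $\Q$ for the 63 classes of groups that fix a pair of Steiner trihedra but no double-six. In \cite{EJ2}, they realized all 350 classes of subgroups of $W$ by finding points on varieties $\M_\rho$. It follows from Coble's parametrization of $\M$ by the reflection representation (see \cite{CGL}) that $\M_\rho$ is always unirational.

These results produce some surfaces with a given action. We ask when one can parametrize all of them. Recall that $\M_\rho$ is \emph{retract rational} if a dense open subset of it is a retract of an open subset of an affine space. A single family with free parameters then contains all sufficiently general surfaces with action $\rho$, over every extension of $k$. Stable rationality is a stronger property. The analogous questions have been studied for forms of $\overline M_{0,n}$ \cite{FR,HTZ} and for twists of the Siegel threefold of level three \cite{CC}. We know of no earlier classification for cubic surfaces.
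\end{ttt}

\begin{ttt}
For a $G$-lattice $L$, let $T(L)$ be the $k$-torus with character group $L$. Let $P$ be the weight lattice of $E_6$. A Sylow $2$-subgroup $G_2\subseteq G$ fixes a line, and so acts on the root lattice $D_5$ orthogonal to that line. Throughout, $X$ denotes a smooth projective model of $\M_\rho$.
\end{ttt}

\begin{theo}\label{main}
{\rm a)} The following are equivalent.
\begin{itemize}
\item[\rm i)] $\M_\rho$ is retract rational.
\item[\rm ii)] $\Pic X_{\overline k}$ is a direct summand of a permutation module.
\item[\rm iii)] $T(P)$ is retract rational.
\item[\rm iv)] The Sylow $3$-subgroups of $G$ are cyclic, and the torus defined by the $G_2$-lattice $D_5$ is retract rational.
\end{itemize}
{\rm b)} $\M_\rho$ is stably rational if and only if these conditions hold and $G\not\cong C_3\rtimes C_8$. This is also equivalent to $\Pic X_{\overline k}$ being a stably permutation module.

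\smallskip\noindent
{\rm c)} If $27\mid\#G$, then $\M_\rho$ is not stably birational to any torus. If $27\nmid\#G$, then it is stably birational to a torus, except possibly for the five classes of groups in \ref{exc}.
\end{theo}

The condition on $G_2$ depends only on the lattice, and is decided by the tables of \cite{HY}. In the situation of \cite{EJ1}, it always holds.

\begin{coro}\label{steiner}
Suppose that $G$ fixes a pair of Steiner trihedra. Let $3^n$ be the exact power of $3$ dividing $\#G$.
\begin{itemize}
\item[\rm i)] If $n\le1$, then $\M_\rho$ is stably rational.
\item[\rm ii)] If $n=2$, then $\M_\rho$ is birational to a torus, but not retract rational.
\item[\rm iii)] If $n=3$, then $\M_\rho$ is neither retract rational nor stably birational to a torus.
\end{itemize}
\end{coro}

\begin{theo}\label{wa}
Let $k$ be a number field.

\smallskip\noindent
{\rm a)} If $27\nmid\#G$, then $X(k)$ is dense in the Brauer--Manin set of $X$.

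\smallskip\noindent
{\rm b)} Let $\Sigma$ be a finite set of places whose decomposition groups have cyclic image under $\rho$. For $v\in\Sigma$, let a point of $\M_\rho(k_v)$ be given, with underlying surface $S_v$. Suppose that $27\nmid\#G$, or that every $S_v$ has a $k_v$-point. Then the given points can be approximated simultaneously by points of $\M_\rho(k)$.

\smallskip\noindent
{\rm c)} The cyclicity assumption cannot be dropped, even for $k=\Q$ and $\#G=4$.
\end{theo}

\begin{ttt}
Section~3 uses the period maps of Looijenga \cite{Lo} and M\'erindol \cite{Me}. The case of a triangle is Naruki's model \cite{Na}. In Section~4, we show that the two trihedra and the auxiliary polynomial of \cite{EJ1} play symmetric roles. This gives birational equivalences between twists that do not come from $W$. For another study of $\M$ from the viewpoint of $3A_2$, see \cite{Ki}. Section~5 uses torus quotients of Grassmannians, as in \cite{Sk,FR}. Theorem~\ref{main}.b), and with it Corollary~\ref{steiner}.i), depends on the computer-assisted classification in \cite{HY}.

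We do not decide when $\M_\rho$ is actually rational. The five classes in Theorem~\ref{main}.c) remain open, as does Theorem~\ref{wa}.a) for $27\mid\#G$.
\end{ttt}

\section{Lattices and tori}

\begin{nota}
Let $\Lambda=\Z h\oplus\Z e_1\oplus\dots\oplus\Z e_6$ be the Picard lattice of a marked cubic surface and $K$ the canonical class. The lattices $Q=K^\perp$ and $P=\Lambda/\Z K$ are dual to each other. We denote the lines by $a_i,b_i,c_{ij}$, as usual. Double-sixes correspond to pairs $\pm\alpha$ of roots. Pairs of Steiner trihedra correspond to root subsystems of type $A_2$, the nine lines of the pair being those orthogonal to the subsystem \cite[Chapter~9]{Do}.

The cyclic group of order $n$ is $C_n$. We write $Y\sim Y'$ if $Y$ and $Y'$ are stably birational over $k$. Retract rationality is invariant under $\sim$ and is preserved by field extensions.
\end{nota}

\begin{fac}[\cite{CS1,EM,Sa,Vo}]\label{tori}
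Let $0\to L\to\Pi\to F\to0$ be a flasque resolution of a lattice $L$. That is, $\Pi$ is a permutation lattice and $\widehat H^{-1}(H,F)=0$ for all subgroups $H$.

\smallskip\noindent
{\rm a)} $T(L)$ is stably rational if and only if $F$ is stably permutation. It is retract rational if and only if $F$ is invertible, i.e., a direct summand of a permutation lattice. If $Y\sim T(L)$ is smooth and projective, then $\Pic Y_{\overline k}$ and $F$ agree up to permutation summands.

\smallskip\noindent
{\rm b)} Invertibility of $F$ may be tested on the Sylow subgroups. It always holds for cyclic groups.

\smallskip\noindent
{\rm c)} If $L'\subseteq L$ and $L/L'$ is a permutation lattice, then $T(L)\sim T(L')$.

\smallskip\noindent
{\rm d)} Tori of dimension at most two are rational.
\end{fac}

\begin{fac}[{\cite[Theorems 1.9 and 1.12, Remark 1.13]{HY}}]\label{hy}
Exactly seven classes of finite subgroups of $\GL_4(\Z)$ give tori that are retract rational but not stably rational. Six have order divisible by $5$. The seventh is the unique class isomorphic to $C_3\rtimes C_8$. If a torus of dimension five is retract rational but not stably rational, then its character lattice has a direct summand of one of these seven types.
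\end{fac}

\begin{ttt}\label{eis}
Consider the three orthogonal subsystems
\begin{gather*}
\fa_1=\{e_i-e_j\mid i\ne j,\ i,j\le3\},\qquad \fa_2=\{e_i-e_j\mid i\neq j,\ i,j\ge4\},\\
\fa_3=\{\pm(h-e_1-e_2-e_3),\ \pm(h-e_4-e_5-e_6),\ \pm(2h-e_1-\dots-e_6)\}.
\end{gather*}
Their rotations generate a group $V\cong C_3^3$, with coordinates $\chi_1,\chi_2,\chi_3\colon V\to\Z/3\Z$. Let $\omega$ be a primitive cube root of unity and $\theta=\omega-1$. In the standard Eisenstein model,
$$Q=\{(x,y,z)\in\Z[\omega]^3\mid x\equiv y\equiv z \bmod\theta\},\quad
P=\{(x,y,z)\in\Z[\omega]^3\mid \theta\text{ divides }x+y+z\},$$
and $V$ acts by $\mathrm{diag}(\omega^{\chi_1},\omega^{\chi_2},\omega^{\chi_3})$.

Every subgroup $H\cong C_3^2$ of $W$ is conjugate to a subgroup of $V$. Indeed, $V\rtimes\langle\sigma\rangle$ is a Sylow subgroup, where $\sigma$ permutes the coordinates cyclically. If $H$ lies in this group but not in $V$, then it is $V$-conjugate to $\langle\omega,\sigma\rangle$. The latter group acts by rotations on the three orthogonal subsystems generated over $\Z[\omega]$ by the roots $(1,1,1)$, $(1,\omega,\omega^2)$ and $(1,\omega^2,\omega)$.
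\end{ttt}

\begin{lem}\label{parity}
Let $H\cong C_3^2$ and let $L$ be an $H$-lattice of rank $2r$ with $L^H=0$. Let $0\to L\to\Pi\to F\to0$ be a flasque resolution. If $F\otimes\Z_3$ is a permutation module, then $\log_3\#H^1(H,L)\equiv r\pmod2$.
\end{lem}

\begin{proof}
For $R=\Z_3[H/H']$, the group $\widehat H^0(H,R)$ has order $\#H'$. For $\#H'=9,3,1$, the number $\frac12(\rk R-\rk R^H)$ equals $0,1,4$, respectively. Hence every permutation module $R$ satisfies
$$\log_3\#\widehat H^0(H,R)\equiv\tfrac12(\rk R-\rk R^H)\pmod2.$$
Apply this to $\Pi$ and $F$, and use the exact sequence
$$0\to\widehat H^0(H,\Pi)\to\widehat H^0(H,F)\to H^1(H,L)\to0.\qedhere$$
\end{proof}

A direct summand of a permutation module over $\Z_3$ for a $3$-group is again a permutation module. So the lemma is also an obstruction to invertibility.

\begin{coro}\label{three}
{\rm a)} Let $C_3\times C_3$ act on $L=A_2\otimes A_2$ by rotations of the two factors. Then $F\otimes\Z_3$ is not a permutation module. In particular, $T(L)$ is not retract rational.

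\smallskip\noindent
{\rm b)} If $G\cong C_3^2$, then $T(P)$ is not retract rational.
\end{coro}

\begin{proof}
When $L^H=0$, we have $H^1(H,L)=(L\otimes\Q/\Z)^H$, and this group is dual to the coinvariants $(L^*)_H$.

a) Here $r=2$, and the coinvariants are $\Z/3\Z\otimes\Z/3\Z$, of order $3$.

b) We may assume $G\subset V$. Suppose that no $\chi_i$ vanishes on $G$, so that $r=3$. The elements $(g-1)q$, for $g\in G$ and $q\in Q$, generate the group spanned by $\theta^2\Z[\omega]^3$ and the vectors $\theta\cdot(\chi_1(g),\chi_2(g),\chi_3(g))$. This has index $3$ in $\theta\Z[\omega]^3$, hence index $9$ in $Q$. Thus $\#H^1(G,P)=9$, and the lemma applies.

If $\chi_3$, say, vanishes on $G$, then $T(P)\sim T(L)$ for $L=P\cap\{z=0\}$, by Fact~\ref{tori}.c). Now $r=2$, while $H^1(G,L)=\Z[\omega]^2/L$ has order $3$.
\end{proof}

\section{Anticanonical curves}

\begin{ttt}
Let $S$ be a marked cubic surface and $D$ a plane section. Assume that $D$ is smooth, an irreducible nodal curve, a transversal union of a line and a conic, or a triangle. In the reducible cases, we fix the classes of the components. Let $Q_D\subseteq Q$ be the orthogonal complement of the components. In the four cases, it is $Q$, $Q$, $D_5$ and $D_4$.

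The \emph{period point} is the restriction map $Q_D\to\Pic^0D$. For singular $D$, an orientation of the cycle identifies $\Pic^0D$ with $\Gm$. Reversing the orientation inverts the period point. The next lemma is classical \cite{Lo,Me,GHK}. We recall the argument.
\end{ttt}

\begin{lem}\label{torelli}
Over an algebraically closed field, let $(S,D)$ and $(S',D')$ be of the same type. Suppose that an isomorphism $D\cong D'$, respecting the classes of the components, identifies the period points. Then there is an isomorphism of marked pairs that induces the same map on $\Pic^0$.
\end{lem}

\begin{proof}
We may assume that the lines in $D$ are among $c_{12},c_{34},c_{56}$. Contracting $e_1,\dots,e_6$ then maps $D$ isomorphically to a plane cubic. Hence the pair is determined by $D$ and the restriction map $r\colon\Lambda\to\Pic D$. Indeed, $r(h)$ gives the plane embedding and the $r(e_i)$ give the points to be blown up.

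By assumption, $r-r'$ is a homomorphism $\Lambda/Q_D\to\Pic^0D$. The multidegree identifies $\Lambda/Q_D$ with $\Z^n$, where $n$ is the number of components. The group $\mathrm{Aut}^0(D)$ acts trivially on $\Pic^0D$ and changes $r$ by an arbitrary homomorphism $\Z^n\to\Pic^0D$. So we can arrange that $r=r'$.
\end{proof}

\begin{nota}
Let $E_{a,b}$ be the elliptic curve $y^2=x^3+ax+b$. For a $G$-lattice $L$, let $\E(L)$ be the total space of the family $\Hom(L,E_{a,b})$ over the open set $4a^3+27b^2\neq0$, twisted by $\rho$. If $\eps$ is the character of $k(\sqrt d)$, then $\Hom(L\otimes\eps,E_{a,b})=\Hom(L,E_{d^2a,d^3b})$. Therefore,
\begin{equation}\label{twist}
\E(L\otimes\eps)\cong\E(L).
\end{equation}
\end{nota}

\begin{prop}\label{periods}
{\rm a)} If $G$ fixes a tritangent plane, then $\M_\rho$ is birational to $T(D_4\otimes\eps)$. Here $\eps$ is the sign of the permutation of the three lines.

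\smallskip\noindent
{\rm b)} If $G$ fixes a line, then $\M_\rho\sim T(D_5)\sim T(P)$.

\smallskip\noindent
{\rm c)} The double cover of the universal surface over $\M_\rho$ given by the asymptotic directions is birational to $T(Q)$. The deck transformation corresponds to inversion. In particular, $\M_\rho(k)$ is Zariski dense.

\smallskip\noindent
{\rm d)} One has $\M_\rho\sim\E(Q)$ and $\E(P)\sim T(Q)$.
\end{prop}

\begin{proof}
In each case, the period point defines an equivariant rational map between varieties of equal dimension, with irreducible target. By Lemma~\ref{torelli}, it is injective on an open set. So it is birational, and we may twist it by $\rho$.

a) Take $D$ to be the triangle. An odd permutation of its lines reverses the orientation.

b) Let $\ell$ be the line. A general point $p\in\ell$ gives the tangent section $D$, which consists of $\ell$ and a conic. It also singles out a node of $D$, hence an orientation. So the universal line, which is the projectivization of a vector bundle over $\M_\rho$, is birational to $T(D_5)$. Further, $x\mapsto x\cdot(3\ell+K)$ is an invariant surjection $P\to\Z$ with kernel $D_5$.

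c) The tangent section at a general point is a nodal curve. To orient it is to choose one of its two branches. The last claim holds because tori are unirational.

d) Consider the vector bundle over $\M$ with fibres $H^0(S,-K)$. A general section $s$ gives a smooth curve $D$ with the differential $\mathrm{Res}(1/s)$. This fixes a Weierstrass equation for $\Pic^0D$. Hence the twisted bundle is birational to $\E(Q)$, both being of dimension eight.

Now add the choice of a flex $p\in D$. The map $x\mapsto x|_D+(x\cdot K)p$ kills $K$ and extends the period point to $P$. Its value on $e_1$ determines $p$. So the space of triples $(S,s,p)$ is birational to $\E(P)$. The tangent line to $D$ at $p$ is an asymptotic line of $S$, and $s$ is a general element of the two-dimensional space of sections vanishing on that line. By c), the space of triples is thus birational to a vector bundle over $T(Q)$.
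\end{proof}

\begin{prop}\label{nine}
Suppose that $G$ has a normal subgroup $\langle g\rangle\cong C_9$ whose quotient is a $2$-group. Then $\M_\rho$ is stably rational.
\end{prop}

\begin{proof}
Through $g$, both $Q$ and $P$ are free $\Z[\zeta_9]$-modules of rank one. As $-1\notin W$, the centralizer of $g$ is $\langle g\rangle$. So $G$ is cyclic or dihedral. Define $\eps$ by $\tau g\tau^{-1}=g^{\eps(\tau)}$.

The element $\zeta_9-\zeta_9^{-1}$ generates the unique ideal of index $3$, and $[P:Q]=3$. Therefore $g-g^{-1}$ is an isomorphism $P\otimes\eps\to Q$. By \eqref{twist} and Proposition~\ref{periods}.d),
$$\M_\rho\sim\E(Q)\cong\E(P)\sim T(Q).$$

Write $Q=\Z[\zeta_9]x$. An involution $\tau\in G$ sends $x$ to $ux$, for a unit $u$ with $u\overline u=1$. Such a unit is a root of unity. Changing $x$, we may assume $u=\pm1$. Hence $Q$ is induced from the lattice $\Z[\omega]x$ for a subgroup of index three. Thus $T(Q)$ is the Weil restriction of a two-dimensional torus, and is rational.
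\end{proof}

\begin{lem}\label{klein}
Let $s\in W$ be the reflection in $\alpha_0=2h-e_1-\dots-e_6$, and put
$$B=\langle(12)(34)s,\ (12)(56)\rangle\cong C_2^2.$$
If $G=B$, then $\M_\rho$ is not retract rational. If, moreover, $k=\Q$ and $\rho$ cuts out $\Q(i,\sqrt2)$, then $\M_\rho(\Q)$ is not dense in $\M_\rho(\Q_2)$.
\end{lem}

\begin{proof}
$B$ fixes $c_{12}$, $c_{34}$ and $c_{56}$, so $\M_\rho$ is birational to $T(D_4)$. Here $D_4$ is generated by $\alpha_0$, $e_1-e_2$, $e_3-e_4$, $e_5-e_6$ and half their sum. The group acts on these four roots by characters, defining quadratic fields $K_0,\dots,K_3$. We have $K_0=K_2$, and $K_1,K_2,K_3$ are distinct.

Comparing character groups, we see that $T(D_4)$ is the quotient of $\{\prod_{i=0}^3\N_{K_i/k}(x_i)=1\}$ by the split torus $\{c\in\Gm^4\mid\prod c_i=1\}$. Absorbing $x_0$ into $x_2$ shows that $\M_\rho$ is stably birational to the torus
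$$n_1n_2n_3=1,\qquad n_i=\N_{K_i/k}(x_i).$$

This torus is a well-known counterexample to weak approximation. To check this, number the fields as $\Q(i)$, $\Q(\sqrt2)$, $\Q(\sqrt{-2})$. At each place $v\neq2$, one of $-1,2,-2$ is a square, and this forces the Hilbert symbol $(n_1,2)_v$ to be trivial. So $(n_1,2)_2=1$ at all rational points. But there is a $2$-adic point with $(n_1,n_2,n_3)=(5,-1,-\frac15)$, and $(5,2)_2=-1$.

In particular, the torus is not retract rational over $\Q$. By Fact~\ref{tori}.a), this is a property of the lattice alone.
\end{proof}

\section{Steiner trihedra and nine points on a line}

\begin{ttt}
Let $\St\subset W$ be the stabilizer of $\fa_3$, a group of order $432$. It permutes the six planes of the corresponding pair of trihedra, and the three double-sixes in $\fa_3$. This identifies $\St$ with $[(S_3\times S_3)\rtimes C_2]\times S_3$, cf.\ \cite[2.11]{EJ1}. The subgroup preserving each trihedron is $S_3^3$.

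The group $V$ is the normal Sylow $3$-subgroup of $\St$. Let $\psi_0,\psi_1,\psi_2$ be its coordinates with respect to $S_3^3$. The nine lines are the $c_{ij}$ with $i\le3<j$. The planes of the two trihedra correspond to the even and to the odd bijections $\{1,2,3\}\to\{4,5,6\}$. Hence, for a suitable choice of signs and order,
\begin{equation}\label{psi}
\psi_0=\chi_1+\chi_2,\qquad\psi_1=\chi_1-\chi_2,\qquad\psi_2=\chi_3.
\end{equation}
\end{ttt}

\begin{prop}\label{matrix}
Suppose that $G$ fixes a subsystem of type $A_2$ and one of the three double-sixes in it. Then $\M_\rho$ is birational to $T(A_2\otimes A_2)$. Here $G$ acts faithfully, through the group generated by $S_3\times S_3$, the interchange of the two factors, and $-1$.
\end{prop}

\begin{proof}
Take $\fa_3$ and $\pm(h-e_1-e_2-e_3)$. Their joint stabilizer has order $144$. Write the six blown-up points as the columns of a matrix $(I\mid m)$. Then $\M$ is open in the torus of $3\times3$-matrices $m$ with non-zero entries, modulo scaling of rows and columns. Its character group is $A_2\otimes A_2$.

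The group $W(\fa_1)\times W(\fa_2)$ permutes rows and columns. The reflection in $h-e_1-e_2-e_3$ is the standard Cremona transformation, and inverts all entries. The reflection $s$ is the association of point sets \cite{DO}, given by $(I\mid m)\mapsto(-m^t\mid I)$. So $(14)(25)(36)s$ transposes $m$. These elements lie in the stabilizer and generate a group of $144$ automorphisms of the torus.
\end{proof}

\begin{nota}
Consider tuples $(p_0,\dots,p_8)$ of distinct points on $\bP^1$ such that the binary cubics with the sets of zeroes $\{p_0,p_1,p_2\}$, $\{p_3,p_4,p_5\}$ and $\{p_6,p_7,p_8\}$ are linearly dependent. Let $\mathcal N$ be the space of such tuples modulo $\PGL_2$. The whole wreath product $S_3\wr S_3$ acts on $\mathcal N$ by permuting the points. We view $\St$ as the subgroup that preserves the last triple.
\end{nota}

\begin{prop}\label{ninepts}
$\M$ and $\mathcal N$ are $\St$-equivariantly birational. Consequently, if $G\subseteq S_3^3$ and $\rho'$ arises from $\rho$ by permuting the three factors, then $\M_\rho$ and $\M_{\rho'}$ are birational.
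\end{prop}

\begin{proof}
Let $X_0,\dots,X_5$ be linear forms defining the six planes. The surface then has a Cayley--Salmon form
$$u_0X_0X_1X_2+u_1X_3X_4X_5=0,\qquad\sum_{i=0}^5\beta_iX_i=\sum_{i=0}^5\gamma_iX_i=0.$$
The linear relations form a pencil $\sum(\beta_i+\gamma_it)X_i=0$. For $i\le5$, let $p_i$ be the zero of $\beta_i+\gamma_it$. The auxiliary polynomial of \cite{EJ1} is
$$\Phi(t)=\frac1{u_0}\prod_{i=0}^2(\beta_i+\gamma_it)-\frac1{u_1}\prod_{i=3}^5(\beta_i+\gamma_it).$$
By \cite[Propositions 4.5 and 4.6]{EJ1}, each zero of $\Phi$ determines six of the other 18 lines, and the remaining twelve form a double-six. This is a bijection between the zeroes and the double-sixes in $\fa_3$. The marking thus orders the zeroes as $p_6,p_7,p_8$.

Rescaling the $X_i$ or the cubic equation does not move the nine points. A change of basis of the pencil acts by $\PGL_2$. So we have an equivariant rational map from $\M$ to $\mathcal N$.

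Conversely, a point of $\mathcal N$ determines $(\beta,\gamma,u)$ up to these same changes. The resulting surface is smooth by \cite[Proposition 3.4]{EJ1}. Its six planes and three double-sixes are labelled, and such a labelling is equivalent to a marking. This gives the inverse map.

Finally, $\rho$ and $\rho'$ are conjugate in $S_3\wr S_3$, so they give isomorphic twists of $\mathcal N$.
\end{proof}

\begin{prop}\label{ranktwo}
Suppose that $G$ has a normal subgroup $H\cong C_3^2$ whose quotient is a $2$-group. Then $\M_\rho$ is birational to a torus $T(A_2\otimes A_2)$ as in Proposition~\ref{matrix}. If $G=H$, then the lattice is that of Corollary~\ref{three}.a).
\end{prop}

\begin{proof}
We may assume $H\subset V$. After renumbering and changing signs, $H$ is given by one of the equations
$$\chi_3=0,\qquad\chi_1=\chi_2,\qquad\chi_1+\chi_2+\chi_3=0.$$
The $2$-group $G/H$ permutes the $H$-isotypic components of $Q\otimes\mathbb R$.

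\smallskip\noindent
\emph{First case.} The fixed space of $H$ is spanned by $\fa_3$. So $G$ fixes $\fa_3$, and $G/H$ fixes one of its three double-sixes. Proposition~\ref{matrix} applies.

\smallskip\noindent
\emph{Second case.} The only two-dimensional component is spanned by $\fa_3$, so $G\subseteq\St$. By \eqref{psi}, $H$ is given by $\psi_1=0$. Since $G$ normalizes $H$, it cannot interchange the trihedra. Using Proposition~\ref{ninepts}, exchange the last two factors of $S_3^3$. The equation becomes $\psi_2=0$, and we are in the first case.

\smallskip\noindent
\emph{Third case.} There are three components, spanned by the $\fa_i$. One of them is $G$-stable, say that of $\fa_3$. Now $H$ is given by $\psi_0+\psi_2=0$, so again $G\subseteq S_3^3$. The same exchange turns the equation into $\psi_0+\psi_1=0$, that is, $\chi_1=0$. Up to renumbering, this is the first case.

\smallskip
For the last assertion, note that the group in Proposition~\ref{matrix} has only one subgroup of order nine.
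\end{proof}

\section{Double-sixes}

\begin{ttt}\label{exc}
The stabilizer of the double-six $\pm\alpha_0$ is $S_6\times\langle s\rangle$. Let $\eps$ be its character with kernel $S_6$. For $H\subseteq S_6$, let $H^{\sgn}$ be the subgroup on which $\eps$ agrees with the sign, with $H$ as its image in $S_6$.

The primitive subgroups of $S_6$ are $\PSL_2(5)$, $\PGL_2(5)$, the alternating group, and $S_6$. We call the following five groups, and their conjugates, \emph{exceptional}: the groups $H\times\langle s\rangle$ with $H$ primitive, and $S_6^{\sgn}$.

The first four contain a conjugate of the group $B$ of Lemma~\ref{klein}, because a Sylow $2$-subgroup of $\PSL_2(5)$ is conjugate to $\langle(12)(34),(12)(56)\rangle$. The last one contains $C_3^2$.
\end{ttt}

\begin{lem}\label{skew}
If $G\subseteq S_5\times\langle s\rangle$, then $\M_\rho$ is rational.
\end{lem}

\begin{proof}
Contracting the skew lines $a_6$ and $b_6$ gives a marked del Pezzo surface of degree five with two points on it. That marked surface is unique and has no automorphisms, and $s$ interchanges the two points. So $\M_\rho$ is birational to the Weil restriction, from a quadratic \'etale algebra, of a quintic del Pezzo surface. Such surfaces are rational \cite{Sk}.
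\end{proof}

\begin{ttt}\label{grass}
Put $T_0=\Gm^6/\Gm$. A dense open subset of $\Gr(3,6)$ is a $T_0$-torsor over $\M$. The action of $S_6\times\langle s\rangle$ lifts to $\Gr(3,6)$, with $s$ acting as $U\mapsto U^\perp$ \cite{DO}, and it normalizes $T_0$. So for $G\subseteq S_6\times\langle s\rangle$, there is a torsor over $\M_\rho$ under a form of $T_0$ all of whose twists are open subsets of forms of $\Gr(3,6)$.
\end{ttt}

\begin{prop}\label{prim}
Suppose that $G$ is a primitive subgroup of $S_6$, or that $G=\PGL_2(5)^{\sgn}$. Then $\M_\rho\sim T(C)$ for a $G$-lattice $C$. If this torus is retract rational, then it is stably rational.
\end{prop}

\begin{proof}
\emph{First step. A fibration.}
As $\M_\rho(k)\ne\emptyset$, we can choose the torsor in \ref{grass} to have a rational point. Let $Y$ be the corresponding form of $\Gr(3,6)$. The Pl\"ucker bundle $\mathcal O(1)$ is then defined on $Y$. Let $\widetilde Y$ be the associated $\Gm$-torsor, restricted to the open set lying over $\M_\rho$.

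The lifts of elements of $T_0$ to $\widetilde Y$ form a torus $\widetilde T$, and $\widetilde Y\to\M_\rho$ is a $\widetilde T$-torsor. The character group of $\widetilde T$ is generated by the weights of the Pl\"ucker coordinates. The element $s$ takes the weight of a triple to that of the complementary triple. Sending the weight of $\{i,j,l\}$ to $h-e_i-e_j-e_l$ identifies this lattice with $Q\otimes\eps$.

Choose a resolution $0\to C\to\Pi\to Q\otimes\eps\to0$, with $\Pi$ a permutation lattice and $C^*$ flasque \cite{CS1}. It gives an exact sequence $1\to\widetilde T\to T(\Pi)\to T(C)\to1$. The quotient $(\widetilde Y\times T(\Pi))/\widetilde T$ is a $T(\Pi)$-torsor over $\M_\rho$, and hence stably birational to $\M_\rho$. It also maps to $T(C)$. The generic fibre is birational to $Y'\times\Gm$, where $Y'$ is a twist of $Y$ by a $T_0$-torsor and $\mathcal O(1)$ is defined on $Y'$.

A projective homogeneous variety with a rational point is rational. To prove $\M_\rho\sim T(C)$, it therefore suffices to find a rational point on $Y'$.

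\smallskip\noindent
\emph{Second step. A point on $Y'$.}
If $G\subseteq S_6$, then $Y'$ is the variety of ideals of reduced dimension three in a central simple algebra $A$ of degree six. As $\mathcal O(1)$ is defined, $3[A]=0$. So the index of $A$ divides $3$, and there is a point.

If $G=\PGL_2(5)^{\sgn}$, then $Y'$ is the variety of isotropic ideals of reduced dimension three in an algebra of degree six with unitary involution. It has a point exactly when the involution is hyperbolic. This may be tested after an extension of odd degree \cite{BL}, \cite[\S6]{KMRT}. So we may replace $G$ by its Sylow $2$-subgroup, generated by $x\mapsto2x$ and $x\mapsto1/x$ on $\bP^1(\mathbb F_5)$.

The even elements of this subgroup preserve $\{1,4\}$ and $\{2,3\}$. The odd ones interchange these sets. Index the basis vectors $v_x$ of the six-dimensional space by $\bP^1(\mathbb F_5)$. Then the curve
$$\{U_1\oplus\langle v_1,v_4\rangle\mid U_1\subset\langle v_0,v_\infty\rangle,\ \dim U_1=1\}\subset\Gr(3,6)$$
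is stable under the subgroup and under $T_0$. It descends to a curve of genus zero on $Y'$, on which $\mathcal O(1)$ has degree one. This curve has a rational point.

\smallskip\noindent
\emph{Third step. Stable rationality.}
We use the duality between a torus and the classifying space of its dual, cf.\ \cite{Mk}. Suppose that $T(C)$ is retract rational. A flasque resolution of $C$ then has an invertible quotient. It splits, since $H^1(H,C)=0$ for all subgroups $H$. Hence $C$ is invertible.

The dual sequence $0\to P\otimes\eps\to\Pi^*\to C^*\to0$ is a flasque resolution. So $T(P\otimes\eps)$ is retract rational. Pairing with $\alpha_0$ gives an invariant surjection $P\otimes\eps\to\Z$. Its kernel has rank five and is rationally irreducible, because $G$ acts doubly transitively on six letters. By Facts~\ref{tori}.c) and~\ref{hy}, $T(P\otimes\eps)$ is stably rational. Thus $C^*$ and $C$ are stably permutation, and $T(C)$ is stably rational.
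\end{proof}

\section{The rationality criterion}

\begin{lem}\label{groups}
Suppose $27\nmid\#G$. Then $G$ fixes a line, a tritangent plane or a double-six, or it has a normal subgroup of order nine whose quotient is a $2$-group.
\end{lem}

\begin{proof}
Let $W'\cong U_4(2)$ be the simple subgroup of index two. It is not contained in $G$. Apart from $W'$, the maximal subgroups of $W$ and $W'$ of order divisible by $5$ are stabilizers of lines or double-sixes \cite{At}. So we may assume $\#G=2^a3^b$. Then $G$ is solvable. Let $O_p$ be its largest normal $p$-subgroup.

If $O_2\cap W'\ne1$, then $G$ normalizes a proper parabolic subgroup of $U_4(2)$, by the theorem of Borel and Tits \cite{BT}. The two types of maximal parabolic subgroups are the stabilizers of lines and of tritangent planes. So $G$ fixes a line or a tritangent plane.

If $O_2\ne1$ but $O_2\cap W'=1$, then $G$ centralizes an involution of determinant $-1$. This is a reflection or a product of three commuting reflections. In the latter case, exactly one pair of roots is orthogonal to the three. Either way, $G$ fixes a double-six.

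If $O_2=1$, then $O_3$ is the Fitting subgroup and contains its own centralizer. If $\#O_3=9$, we are done. Otherwise, $G$ is trivial, $C_3$ or $S_3$. An element of order three rotates one, two or three of the $\fa_i$, up to conjugacy. Accordingly, it fixes exactly nine lines, exactly three tritangent planes, or exactly nine tritangent planes. These numbers are odd, so $G$ fixes a line or a tritangent plane.
\end{proof}

\begin{prop}\label{list}
Suppose that $27\nmid\#G$ and that $G$ is not exceptional. Then $\M_\rho\sim T(L)$ for a $G$-lattice $L$. If $\M_\rho$ is retract rational and $G\not\cong C_3\rtimes C_8$, then it is stably rational.
\end{prop}

\begin{proof}
Assume first that $G\subseteq S_6\times\langle s\rangle$, and consider its image in $S_6$.
\begin{itemize}
\item If the image fixes a letter, then Lemma~\ref{skew} applies.
\item If it preserves a pair of letters, then $G$ fixes a line $c_{ij}$.
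\item If it preserves a partition into three pairs, then $G$ fixes a tritangent plane.
\item If it preserves a partition into two triples, then Proposition~\ref{matrix} applies.
\item Otherwise it is primitive, and Proposition~\ref{prim} applies.
\end{itemize}
By Lemma~\ref{groups}, every other group is covered by Proposition~\ref{periods}.a), \ref{periods}.b), \ref{nine} or \ref{ranktwo}. This proves the first claim.

For the second, it remains to treat the lattices $D_4\otimes\eps$, $A_2\otimes A_2$ and $D_5$. On the first two, $G$ acts faithfully and has order prime to $5$. So Fact~\ref{hy} gives the claim.

For $D_5$, we must exclude a direct summand of one of the seven types in Fact~\ref{hy}. If $5\mid\#G$, then $D_5$ is indecomposable, since $D_5\otimes\Z_5\cong\Z_5[C_5]$ as a $C_5$-module. In $C_3\rtimes C_8\subset\GL_4(\Z)$, an element of order eight acts irreducibly, so the normal subgroup $C_3$ has no fixed vector. But elements of order three in $W(D_5)$ have a fixed space of dimension three. So this type does not occur either.
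\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}.a) and b)]
A $3$-group that is not cyclic contains $C_3^2$. So iii) and iv) are equivalent, by Fact~\ref{tori}.b), Corollary~\ref{three}.b) and Proposition~\ref{periods}.b).

Conditions i) and ii) are preserved by field extensions. They are equivalent to each other whenever $\M_\rho$ is stably birational to a torus. Over the fixed field of $G_2$, we have $\M_\rho\sim T(D_5)$. Over the fixed field of a subgroup $C_3^2$, both conditions fail, by Proposition~\ref{ranktwo} and Corollary~\ref{three}.a). Hence each of i) and ii) implies iv).

Assume iv). Since $W$ has no element of order $27$, we have $27\nmid\#G$. Moreover, $\M_\rho$ is retract rational over the fixed field of any $2$-subgroup of $G$. By Lemma~\ref{klein} and \ref{exc}, $G$ is not exceptional. So $\M_\rho\sim T(L)$ for a $G$-lattice $L$. This torus is retract rational over the fixed field of $G_2$, and the other Sylow subgroups are cyclic. Fact~\ref{tori} now gives i) and ii). This proves a).

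For b), each of the three properties in question implies the conditions of a). So we may assume these, and then $\M_\rho\sim T(L)$. By Fact~\ref{tori}.a), stable rationality is equivalent to the condition on the Picard group. By Proposition~\ref{list}, it holds if $G\not\cong C_3\rtimes C_8$.

Finally, let $G\cong C_3\rtimes C_8$. The elements of order eight in $W$ have characteristic polynomial $(t^4+1)(t^2-1)$. So the central involution of $G$ has a four-dimensional $(-1)$-eigenspace. It is thus the element $-1$ of a subgroup $W(D_4)$, and $G$ fixes the corresponding tritangent plane. By Proposition~\ref{periods}.a) and Fact~\ref{hy}, $\M_\rho$ is not stably rational.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}.c)]
The second assertion is Proposition~\ref{list}. For the first, suppose that $27\mid\#G$ and $\M_\rho\sim T$ for a torus $T$. Replace $k$ by the fixed field of a Sylow pro-$3$-subgroup of its absolute Galois group. Then $G$ is a $3$-group of order at least $27$. Put $A=\Pic X_{\overline k}$. This is a flasque lattice. Let $S_X$ be the torus with character group $A$.

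\smallskip\noindent
\emph{First step. $S_X$ has essential dimension at most four.}
Let $Y$ be a smooth projective compactification of $T$. Choose a smooth projective variety $Z$ with birational morphisms to $X\times\bP^m$ and to $Y\times\bP^n$. The torus $S_Z$ is the product of $S_X$ with a quasi-trivial torus, and likewise for $S_Y$. So $H^1(k',S_X)=H^1(k',S_Y)$ for every field $k'\supseteq k$.

Normalize the universal torsors \cite{CS2} at a rational point of a common open set. Their evaluation maps on this set then agree. Over $T$, the universal torsor of $Y$ is a flasque resolution $1\to S_Y\to R\to T\to1$, with $R$ quasi-trivial. Hence every class in $H^1(k',S_Y)$ is attained on a Zariski dense subset of $T(k')$. It follows that $X(k')\to H^1(k',S_X)$ is surjective. So every $S_X$-torsor descends to a field of transcendence degree at most four over $k$.

\smallskip\noindent
\emph{Second step. A small presentation.}
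Let $\Gamma$ be a finite quotient of $\Gal(\overline k/k)$ through which both $\rho$ and the action on $A$ factor. By \cite[Theorem 1.4]{LMMR}, the essential dimension of $S_X$ is the least rank of $U$ in an exact sequence of $\Z_{(3)}\Gamma$-lattices
$$0\to U\to\Pi\to A\otimes\Z_{(3)}\to0,$$
with $\Pi$ a permutation lattice. So there is such a sequence with $\rk U\le4$.

A $3$-subgroup of $\GL_4(\Q)$ has order at most nine. The kernel of the action on $U$ therefore maps onto a non-trivial normal subgroup of $G$. Choose $z$ in this kernel whose image in $G$ is central of order three. As $G$ is not cyclic, there is $y\in\Gamma$ such that $\Gamma'=\langle y,z\rangle$ maps onto a subgroup $H\cong C_3^2$ of $G$.

\smallskip\noindent
\emph{Third step. Conclusion.}
$\Gamma'$ acts on $U$ through a cyclic group. So $U$ has a flasque resolution with invertible quotient. The sequence above is another flasque resolution of $U$. Comparing the two shows that $A\otimes\Z_3$ is a permutation $\Gamma'$-module.

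Over the fixed field of $\Gamma'$, Proposition~\ref{ranktwo} gives $\M_\rho\sim T(A_2\otimes A_2)$. So, up to permutation summands, $A$ is the flasque quotient $F$ of the $H$-lattice $A_2\otimes A_2$. Thus $F\otimes\Z_3$ is a permutation module for $\Gamma'$, and hence for $H$. This contradicts Corollary~\ref{three}.a).
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{steiner}]
The group $G\cap V$ is a normal Sylow subgroup of $G$, elementary abelian of order $3^n$, and the quotient is a $2$-group. So ii) and iii) follow from Proposition~\ref{ranktwo} and Theorem~\ref{main}.

For i), note that $G_2$ fixes one of the three double-sixes in $\fa_3$. Over its fixed field, $\M_\rho$ is birational to $T(A_2\otimes A_2)$. A transposition in $S_3$ permutes a basis of $A_2$, so $G_2$ permutes a basis of $A_2\otimes A_2$ up to sign. The torus is thus a product of Weil restrictions of one-dimensional tori, and is rational. Hence condition iv) holds. Since $\St$ has no element of order eight, Theorem~\ref{main}.b) applies.
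\end{proof}

\section{Weak approximation}

\begin{proof}[\bf Proof of Theorem~\ref{wa}]
a) The assertion is a stable birational invariant, and it holds for tori \cite{San,Vo}. By Proposition~\ref{list}, only the exceptional groups remain. For these, use the torsor of \ref{grass}. By \cite[Corollaire 2.2]{HW}, the Brauer--Manin set of $X$ lies in the closure of the images of the adelic points of its twists. The twists are open in projective homogeneous varieties, which satisfy the Hasse principle and weak approximation \cite{Ha}.

\smallskip
b) Suppose first that $27\nmid\#G$. For $v\in\Sigma$, Theorem~\ref{main}.a) applies over $k_v$ and shows that $H^1(k_v,\Pic X_{\overline{k_v}})=0$. As $X$ is geometrically rational, $\Br X_{k_v}$ consists of constant classes. Take the given points at $\Sigma$, and one fixed point of $\M_\rho(k)$ at all other places. This adelic point lies in the Brauer--Manin set, and a) applies.

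Now let $G$ be arbitrary, and choose points $p_v\in S_v(k_v)$. After a small perturbation, $(S_v,p_v)$ is a general point of the universal surface. Let its asymptotic directions be defined over $k_v(\sqrt{d_v})$.

By the Chebotarev density theorem, there are distinct finite places $w_v\notin\Sigma$, unramified for $\rho$, whose Frobenius elements generate the decomposition groups $G_v\subseteq G$. Choose $d\in k^*$ with odd valuation at each $w_v$, and with $d/d_v$ a square in $k_v$ for each $v\in\Sigma$. Let $\eps$ be the character of $k(\sqrt d)$. By Proposition~\ref{periods}.c), the torus $T=T(Q\otimes\eps)$ maps rationally to the universal surface, and each $(S_v,p_v)$ lifts to $T(k_v)$.

The torus $T$ is split by an extension with group $G\times C_2$. The decomposition group at $w_v$ is $G_v\times C_2$, which contains the one at $v$, up to conjugacy. Let $F$ be the flasque quotient of $Q\otimes\eps$. The defect of weak approximation for $T$ at $\Sigma$ is dual to the group of classes in $H^1(G\times C_2,F)$ that are locally trivial outside $\Sigma$, modulo those that are locally trivial everywhere \cite{CS1,San}. A class that is trivial at $w_v$ is trivial at $v$. So the defect vanishes, and the lifted points can be approximated in $T(k)$.

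\smallskip
c) This is Lemma~\ref{klein}.
\end{proof}

\section{Examples}

\begin{ex}
The final section of \cite{EJ1} presents four surfaces. One has a Galois group of order three, namely the group for which $H^1(G,\Pic S_{\overline k})\cong(\Z/3\Z)^2$. For every $\rho$ with this image, $\M_\rho$ is stably rational, although the individual surfaces are not.

The other three groups have orders $216$, $216$ and $108$. For them, no rational parametrization contains all sufficiently general surfaces over all extension fields.
\end{ex}

\begin{ex}
If $\#G$ is odd, then $\M_\rho$ is stably rational exactly when $G$ does not contain $C_3^2$. For cyclic $G$, it is always stably rational. For $G=W$ and for the simple group of order $25\,920$, it is not retract rational.
\end{ex}

\begin{ex}
The exception in Theorem~\ref{main}.b) does occur. View $D_4$ as the ring of Hurwitz quaternions, and let $\omega$ be a unit of order three. Choose $a$ of order four in the binary octahedral group with $a\omega a^{-1}=\omega^{-1}$, and put $b=(1+i)/\sqrt2$. Then $x\mapsto\omega x$ and $x\mapsto axb$ generate a group $C_3\rtimes C_8$ of automorphisms of $D_4$. The automorphism group of $D_4$ is the stabilizer in $W$ of a tritangent plane. So we obtain a subgroup of $W$ for which $\M_\rho$ is retract rational but not stably rational.
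\end{ex}

\end{document}
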